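\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fB}{\mathfrak B}
\newcommand{\NN}{\mathbb N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
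\newcommand{\lev}[1]{\lVert #1\rVert}
\newcommand{\cell}[1]{\langle #1\rangle}
\setlist[enumerate]{leftmargin=*,itemsep=2pt}

\begin{document}
\begin{frontmatter}
\title{An order-theoretic characterization of locally compact Scott spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dcpos whose Scott spaces are locally compact and sober.
They are the dcpos approximated by upper sets that satisfy a finite chain
condition and a completeness condition on lower bounds. For a complete
lattice \(L\), we deduce that \(\sigma(L)\) is continuous if and only if
the order of \(L\) is determined by maps to \([0,1]\) that preserve
directed suprema, filtered infima and, up to any \(\varepsilon>0\), the
meet of some pair in every infinite set. In the countably based case, one
condition on subsequences suffices. These results answer the question of
Lawson and Mislove on core-compact dcpos for all sober dcpos and all
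complete lattices, and they identify the lattices that underlie compact
topological semilattices. Chen's characterization of Scott spectra is a
corollary.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Continuous and quasicontinuous domains are defined by approximation
properties of their order, and in both cases the Scott topology turns out
to be locally compact and sober \cite{GHK03,GLS83}. Other dcpos share these
two topological properties. The classical examples are Lawson's compact
semilattices without small subsemilattices \cite{Law70}, in which finite
sets do not suffice to approximate a point.

The problem list of Lawson and Mislove \cite{LM90} approaches this larger
class from two sides. It asks which dcpos have a core-compact Scott
topology, a property that amounts to local compactness for sober spaces
\cite{HL78}. In Problem~528, it asks which distributive continuous lattices
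have a Scott space as their spectrum. Chen recently settled the second
question: the condition is \(\sigma(L^{\op})=\upsilon(L^{\op})\)
\cite[Theorem~1.1]{Chen26}. There the space is locally compact and sober
from the outset, and its topology has to be identified. In the first
question only an order is given, and compactness has to be produced.

The available answers to the first question are either topological or
restricted to special classes. Core-compactness of \(\Sigma P\) is
equivalent to the identity \(\Sigma(P\times Q)=\Sigma P\times\Sigma Q\)
for all dcpos \(Q\) \cite[Theorem~II-4.13]{GHK03}. For a meet-continuous
lattice, it is equivalent to the existence of a compact semilattice
topology \cite[Section~VII-4]{GHK03}. For a countable dcpo, it is equivalent
to quasicontinuity \cite[Theorem~3.3]{HDW26}. We give an answer that involves
only directed suprema and lower bounds.

\begin{definition}\label{def:basis}
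Let \(\KK\) be a family of upper subsets of a dcpo \(P\), and let \(\prec\)
be a relation on \(\KK\) such that \(K'\subseteq K\prec M\subseteq M'\)
implies \(K'\prec M'\). We call \((\KK,\prec)\) a \emph{Ramsey basis} of
\(P\) if the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If \(K\prec M\), then \(K\prec K'\prec M\) for some \(K'\in\KK\).
\item If \(K\prec M\), then every directed set with supremum in \(K\)
meets \(M\).
\item If \(K\prec M\), then every infinite subset of \(K\) contains two
distinct elements with a common lower bound in \(M\).
\item If \(K_1\supseteq K_2\supseteq\cdots\) in \(\KK\), and every finite
subset of a set \(S\subseteq P\) has a lower bound in each \(K_n\), then
\(S\) has a lower bound in \(\bigcap_nK_n\).
\item For every \(x\in P\), the family
\(\KK_x=\{M:(\exists K)\ x\in K\prec M\}\) is filtered under inclusion and
has intersection \(\up x\).
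\end{enumerate}
\end{definition}

In a quasicontinuous domain the finitely generated upper sets form a Ramsey
basis, and (R3) is the pigeonhole principle. The main theorem says that
this finite chain condition can take the place of finite generation.

\begin{theorem}[Characterization of dcpos]\label{thm:main}
For a dcpo \(P\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\Sigma P\) is locally compact and sober.
\item \(P\) has a Ramsey basis.
\end{enumerate}
If every decreasing sequence in \(P\) that has a lower bound has an
infimum, they are also equivalent to
\begin{enumerate}[label=\textup{(\roman*)},resume]
\item \(\Sigma P\) is core-compact.
\end{enumerate}
\end{theorem}

For complete lattices the criterion is simpler. Recall that a complete
lattice is continuous exactly when its points are separated by maps to
\([0,1]\) that preserve directed suprema and arbitrary infima
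\cite[Section~IV-3]{GHK03}. We call \(f:L\to[0,1]\) an \emph{almost
character} if it preserves directed suprema and filtered infima and, for
every \(\varepsilon>0\), every infinite subset of \(L\) contains distinct
elements \(a,b\) with
\begin{equation}\label{eq:almost}
 f(a\wedge b)>\min\{f(a),f(b)\}-\varepsilon .
\end{equation}

\begin{theorem}[Characterization of lattices]\label{thm:lattice}
The Scott space of a complete lattice \(L\) is core-compact if and only if,
whenever \(x\nleq y\), some almost character \(f\) satisfies \(f(x)>f(y)\).
\end{theorem}

In the countably based case, real functions, interpolation and completeness
can all be omitted. As usual, \(A\ll x\) means that every directed set with
supremum above \(x\) meets \(\up A\).

\begin{theorem}[Countably based lattices]\label{thm:countable}
For a complete lattice \(L\), the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
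\item \(\Sigma L\) is countably based and core-compact.
\item There is a countable family \(\cA\) of subsets of \(L\) such that,
whenever \(x\nleq y\), some \(A\in\cA\) has these two properties:
\(A\ll x\), and every sequence in \(A\) has a subsequence whose infimum is
not below \(y\).
\end{enumerate}
\end{theorem}

Requiring the members of \(\cA\) to be singletons gives the
\(\omega\)-continuous lattices. Theorems~\ref{thm:lattice}
and~\ref{thm:countable} are related much as the definition of a Maharam
algebra by a submeasure \cite{Mah47} is related to Todorcevic's description
by a chain condition and a distributive law \cite{Tod04}.

The necessity of the chain condition rests on a known diagonal argument
\cite[Theorem~3.3]{HDW26}, \cite[Lemma~4.1]{HZ26},
\cite[Lemma~A.5]{Chen26}. The main work is the converse, which has three
steps. First, the chain condition makes filters of lower sets behave like
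Cauchy filters. Second, a triangular array turns such a filter into an
increasing sequence. Third, the suprema of these sequences form directed
sets, which gives a version of Rudin's lemma for Ramsey bases. Triangular
arrays, and directedness arguments through countable families of
neighbourhoods, were used by He and Zhang \cite[Theorem~3.2]{HZ26}, He
\cite[Section~5]{He26a} and Chen \cite[Section~4]{Chen26}. Those arguments
assume local compactness together with meet-continuity or its topological
form. We have neither, and the filters substitute for both.

Core-compact dcpos need not be sober, even when they are locally compact
\cite{He26b}, and we do not obtain an intrinsic description of the
non-sober ones. They are covered only indirectly: \(\Sigma P\) is
core-compact exactly when the lattice of its closed sets has a core-compact
Scott space \cite[Corollary~B.9 and Lemma~C.1]{Chen26}, and
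Theorem~\ref{thm:lattice} applies to that lattice.

Section~\ref{sec:prelim} introduces the real functions attached to a basis.
Section~\ref{sec:filters} carries out the first two steps.
Section~\ref{sec:main} proves Theorem~\ref{thm:main} and derives Chen's
theorem from it. Section~\ref{sec:lattices} treats complete lattices and
compact semilattices, and Section~\ref{sec:countable} proves
Theorem~\ref{thm:countable}. The appendix contains two examples.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{GHK03}. In particular, directed and filtered
sets are nonempty, \(\sigma(P)\) and \(\upsilon(P)\) are the Scott and upper
topologies, and \(\Sigma P=(P,\sigma(P))\). For \(S\subseteq P\), let
\(S^\ell\) be the set of lower bounds of \(S\), so that
\(\varnothing^\ell=P\). The set \(S^\ell\) is always Scott closed.

Spaces are \(T_0\) and carry their specialization order. We write
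\(\OO(X)\) and \(\Gamma(X)\) for the lattices of open and of closed sets,
and \(\eta_X:X\to\Gamma(X)\) for the map \(x\mapsto\dn x\). A space is
core-compact if \(\OO(X)\) is continuous, and locally compact spaces are
core-compact. A sober space is a dcpo in which open sets are Scott open. In
a sober space, a filtered intersection of compact saturated sets is
compact, and it meets every closed set that meets each of these sets
\cite[Section~II-1]{GHK03}.

Given \(f:P\to[0,1]\), we write \([f>r]\) and \([f\geq r]\) for its
superlevel sets. For \(E\subseteq P\) we put \(\lev E=\sup f[E]\), with
\(\lev\varnothing=0\).

\begin{definition}\label{def:gauge}
A map \(f:P\to[0,1]\) on a dcpo is a \emph{pregauge} if it satisfies
(G1)--(G3) below, and a \emph{gauge} if it also satisfies (G4).
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item \(f\) is Scott continuous.
\item If \(0<s<r\), then every sequence \((x_n)\) in \([f\geq r]\) satisfies
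\(\lev{\dn x_m\cap\dn x_n}\geq s\) for some \(m\ne n\).
\item \(\lev{S^\ell}=\inf\{\lev{F^\ell}:F\subseteq S\text{ finite}\}\) for
every \(S\subseteq P\).
\item If \(\lev{S^\ell}>0\), then \(f\) attains the value \(\lev{S^\ell}\)
on \(S^\ell\).
\end{enumerate}
\end{definition}

Let \((\KK,\prec)\) be a pair as in Definition~\ref{def:basis} that
satisfies (R1)--(R3). By (R2), \(K\prec M\) implies \(K\subseteq M\), so
\(\prec\) is transitive. We call \((\KK,\prec)\) \emph{gauged} if, for every
sequence \(M_0\succ M_1\succ\cdots\) in \(\KK\), there is a gauge \(f\) with
\begin{equation}\label{eq:adapted}
 [f>1-2^{-j}]\subseteq M_j\subseteq[f\geq1-2^{-j}]\qquad(j\geq0).
\end{equation}

\begin{lemma}\label{lem:urysohn}
Let \((\KK,\prec)\) satisfy \textup{(R1)--(R3)}, and let
\(M_0\succ M_1\succ\cdots\). There is a map \(f\) satisfying
\eqref{eq:adapted}, \textup{(G1)} and \textup{(G2)}. It can be chosen so
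that
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(f\) is a gauge if \textup{(R4)} holds;
\item \(f\) is a pregauge if \(\KK=\sigma(P)\) and \(\prec\) is the
way-below relation of \(\sigma(P)\).
\end{enumerate}
In particular, every Ramsey basis is gauged.
\end{lemma}
\begin{proof}
Put \(K_{1-2^{-j}}=M_j\). Repeated use of (R1) defines \(K_q\in\KK\) for all
dyadic \(q\in[0,1)\), with \(K_{q'}\prec K_q\) for \(q<q'\). Let
\(f(x)=\sup(\{0\}\cup\{q:x\in K_q\})\). Then \(f\) is monotone and
\[
 [f>q]\subseteq K_q\subseteq[f\geq q],
\]
which includes \eqref{eq:adapted}. If \(D\) is directed and
\(f(\bigvee D)>r\geq0\), then \(\bigvee D\in K_{q'}\) for some \(q'>q>r\).
By (R2), \(D\) meets \(K_q\). This proves (G1). For (G2), choose
\(s<q<q'<r\) and apply (R3) to \(K_{q'}\prec K_q\); a sequence with a
repeated term needs no argument.

Now fix \(S\), and suppose that \(r=\inf_F\lev{F^\ell}\) is positive. Every
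\(F^\ell\) meets \(K_q\) for all \(q<r\). In case (a), apply (R4) to the
sets \(K_{q_n}\), where \(q_n<r\) increases to \(r\). We obtain a point of
\(S^\ell\cap[f\geq r]\), which proves (G3) and (G4). In case (b), let
\(q<q'<r\). The closed sets \(F^\ell\) form a filtered family and all meet
\(K_{q'}\). Since \(K_{q'}\ll K_q\), their intersection \(S^\ell\) meets
\(K_q\). This proves (G3).
\end{proof}

The next lemma is the diagonal argument mentioned in the introduction. It
applies to every Scott space, because \(\eta_{\Sigma P}\) preserves directed
suprema.

\begin{lemma}\label{lem:chain}
Suppose that \(\eta_X:X\to\Sigma\Gamma(X)\) is continuous. If \(V\ll U\) in
\(\OO(X)\), then every infinite subset of \(V\) contains two distinct
elements with a common lower bound in \(U\).
\end{lemma}
\begin{proof}
Suppose that \(x_1,x_2,\ldots\in V\) and that each point of \(U\) lies below
at most one \(x_n\). Let \(\mathcal E_N\) consist of the closed sets that
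miss \(U\) or are contained in \(\dn x_n\) for some \(n\geq N\). It is a
lower subset of \(\Gamma(X)\). Let \(\mathcal D\subseteq\mathcal E_N\) be
directed. If all its members miss \(U\), so does its supremum. Otherwise
some member contains a point \(u\in U\). All larger members are then
contained in \(\dn x_n\), where \(n\geq N\) is the unique index with
\(u\leq x_n\). Thus \(\mathcal E_N\) is Scott closed, and
\[
 O_N=X\setminus\eta_X^{-1}(\mathcal E_N)
    =U\setminus\bigcup_{n\geq N}\dn x_n
\]
is open. The sets \(O_N\) increase and cover \(U\), but
\(x_N\in V\setminus O_N\). This contradicts \(V\ll U\).
\end{proof}

\section{Filters of lower sets}\label{sec:filters}

Throughout this section, \(f\) is a pregauge on a dcpo \(P\).

\subsection{Levels and extremal filters}

A \emph{filter} is a filter of the lattice of lower subsets of \(P\). Its
\emph{level} is \(\lev\fF=\inf_{B\in\fF}\lev B\). For a lower set \(E\), let
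\(\fF[E]\) be the filter generated by \(\fF\cup\{E\}\), so that
\[
 \lev{\fF[E]}=\inf_{B\in\fF}\lev{B\cap E}.
\]
We abbreviate \(\fF[\dn x]\) to \(\fF[x]\). The number \(\lev{\fF[x]}\) is
monotone in \(x\) and at most \(f(x)\). A set \(N\subseteq P\)
\emph{meshes} \(\fF\) if it meets every member of \(\fF\).

\begin{lemma}\label{lem:cauchy}
For every filter \(\fF\) and all \(0<s<r\), there is a \(B\in\fF\) such that
\(\lev{\fF[x]}\geq s\) for all \(x\in B\cap[f\geq r]\). Consequently,
\begin{equation}\label{eq:point}
 B\in\fF,\quad0\leq t<\lev\fF
 \quad\Longrightarrow\quad(\exists x\in B)\ \lev{\fF[x]}>t.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that there is no such \(B\), and put \(B_1=P\). Given \(B_n\in\fF\),
choose \(x_n\in B_n\cap[f\geq r]\) with \(\lev{\fF[x_n]}<s\). Then choose
\(B_{n+1}\subseteq B_n\) in \(\fF\) with \(\lev{B_{n+1}\cap\dn x_n}<s\). For
\(m<n\) we have \(\dn x_n\subseteq B_{m+1}\), and so
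\(\lev{\dn x_m\cap\dn x_n}<s\). This contradicts (G2). For
\eqref{eq:point}, take \(t<s<r<\lev\fF\) and note that \([f\geq r]\) meshes
\(\fF\).
\end{proof}

\begin{lemma}\label{lem:intersections}
Let \(\fF\) be a filter.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(\dn x\in\fF\) for all \(x\in S\), then
\(\lev{\fF[S^\ell]}=\lev\fF\).
\item If \(B_1,B_2,\ldots\in\fF\), then
\(\lev{\fF[\bigcap_nB_n]}=\lev\fF\).
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume \(\lev\fF>0\). Fix \(0\leq t<\lev\fF\).

(a) Given \(B\in\fF\), choose \(x\in B\) with \(\lev{\fF[x]}>t\). For finite
\(F\subseteq S\) we have \(F^\ell\in\fF\), and hence
\(\lev{\dn x\cap F^\ell}\geq\lev{\fF[x]}\). Applying (G3) to \(S\cup\{x\}\)
gives \(\lev{B\cap S^\ell}\geq\lev{\dn x\cap S^\ell}>t\).

(b) By \eqref{eq:point}, we can successively choose \(x_n\in B_n\) so that
\(\fF[x_1]\cdots[x_n]\) has level greater than \(t\). The union \(\fF'\) of
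these filters has level at least \(t\). The set \(S=\{x_n:n\geq1\}\)
satisfies \(S^\ell\subseteq\bigcap_nB_n\), so (a) gives
\(\lev{\fF[\bigcap_nB_n]}\geq\lev{\fF'[S^\ell]}\geq t\).
\end{proof}

A filter \(\fB\) is \emph{extremal} if \(\lev\fB>0\) and \(\fB\) contains
every lower set \(E\) with \(\lev{\fB[E]}=\lev\fB\). By Zorn's lemma, every
filter of positive level is contained in an extremal filter of the same
level. By Lemma~\ref{lem:intersections}(b), extremal filters are closed
under countable intersections.

A \emph{cell} is a pair \(p=(E,r)\) consisting of a lower set \(E\) and a
number \(0<r<1\). We put \(\cell p=E\cap[f>r]\), and call \(p\) a \emph{cell
of \(\fB\)} if \(E\in\fB\) and \(r<\lev\fB\). A cell \((E',r')\) is smaller
than \((E,r)\) if \(E'\subseteq E\) and \(r'\geq r\). A property holds for
\emph{all small cells of \(\fB\)} if it holds for all cells of \(\fB\)
smaller than a fixed one. Finitely many such properties can be met
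simultaneously.

\begin{lemma}\label{lem:small}
Let \(\fB\) be extremal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \(N\) meshes \(\fB\), then \(\cell q\subseteq\up N\) for all small
cells \(q\) of \(\fB\).
\item Let \(p\) be a cell of \(\fB\). For all small cells \(q\) of \(\fB\),
any two points of \(\cell q\) have a common lower bound in \(\cell p\).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The lower set \(E=P\setminus\up N\) misses \(N\), so \(E\notin\fB\). By
extremality, there are \(B\in\fB\) and \(r>0\) with
\(\lev{B\cap E}\leq r<\lev\fB\). Then \(B\cap[f>r]\subseteq\up N\).

(b) Write \(p=(E,r)\). It suffices to find one cell \(q\) of \(\fB\) such
that \(\lev{\dn a\cap\dn b}>r\) for all \(a,b\in\cell q\), since we may then
shrink its lower set into \(E\). Suppose that there is none, and fix
\(r<t<\lev\fB\).

We construct points \(a_n,b_n,w_n\) such that every
\(\fF_n=\fB[a_1]\cdots[a_n]\) has level greater than \(t\), starting from
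\(\fF_0=\fB\). Given \(\fF_n\), the set
\[
 N=\bigl\{x\in\{a_1,\ldots,a_n\}^\ell:\lev{\fF_n[x]}>t\bigr\}
\]
meshes \(\fB\), by \eqref{eq:point}. By (a) and our supposition, there are
\(a_{n+1},b_{n+1}\in\up N\) with
\(\lev{\dn a_{n+1}\cap\dn b_{n+1}}\leq r\). Since \(a_{n+1}\in\up N\), we
have \(\lev{\fF_{n+1}}>t\). Choose \(w_{n+1}\in N\) below \(b_{n+1}\).

All \(w_n\) lie in \([f>t]\). For \(m<n\) we have \(w_m\leq b_m\) and
\(w_n\leq a_m\), so \(\lev{\dn w_m\cap\dn w_n}\leq r\). This contradicts
(G2).
\end{proof}

\subsection{Increasing sequences}

We say that \(P\) has \emph{bounded sequential infima} if every decreasing
sequence with a lower bound has an infimum.

\begin{proposition}\label{prop:triangle}
Suppose that \(f\) is a gauge, or that \(P\) has bounded sequential infima.
Then every lower set \(B\) with \(\lev B>0\) contains an increasing sequence
\((a_n)\) with \(f(a_n)\to\lev B\).
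\end{proposition}
\begin{proof}
Put \(c=\lev B\), and fix an extremal filter \(\fB\) of level \(c\) that
contains \(B\). Let \(p=(E,r)\) be a cell. Say that a filter \(\fF\)
\emph{reaches} \(p\) if \(\lev{\fF[E]}>r\). Say that a cell \(q\)
\emph{forces} \(p\) if \(\cell q\subseteq\up(E\cap[f>r'])\) for some
\(r'>r\). We need two observations.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If \(\fF\) reaches \(q\) and \(q\) forces \(p\), then \(\fF\) reaches
\(p\). Indeed, every member of \(\fF\) meets \(\cell q\), and, being lower,
it meets \(E\cap[f>r']\).
\item If an extremal filter \(\fF\) reaches \(p\), then all small cells of
\(\fF\) force \(p\). To see this, take \(r<r'<\lev{\fF[E]}\) and apply
Lemma~\ref{lem:small}(a) to \(E\cap[f>r']\).
\end{enumerate}

For \(1\leq n\leq k\), we construct cells \(p_{n,k}=(E_{n,k},r_{n,k})\) and
points \(x_{n,k}\in\cell{p_{n,k}}\) with the following properties:
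\begin{align}
 &p_{k,k}\text{ is a cell of }\fB,\quad E_{k,k}\subseteq B,\quad
   r_{k,k}>c-1/k;\label{eq:a1}\\
 &p_{n+1,k}\text{ forces }p_{n,k}\text{ and }x_{n,k}\leq x_{n+1,k}
   \qquad(n<k);\label{eq:a2}\\
 &E_{n,k+1}\subseteq\dn x_{n,k},\quad r_{n,k+1}>r_{n,k};\label{eq:a3}\\
 &\text{any two points of }\cell{p_{n,k+1}}
   \text{ have a common lower bound in }\cell{p_{n,k}}.\label{eq:a4}
\end{align}
Choose \(p_{1,1}\) to satisfy \eqref{eq:a1}. Suppose that the cells
\(p_{1,k},\ldots,p_{k,k}\) have been chosen. We define the points of this
column, together with extremal filters
\[
 \fB=\fB_{k+1}\subseteq\fB_k\subseteq\cdots\subseteq\fB_1,
\]
so that \(p_{n,k}\) is a cell of \(\fB_n\) and \(\dn x_{n,k}\in\fB_n\).
We proceed in the order \(n=k,\ldots,1\). The filter \(\fB_{n+1}\) reaches
\(p_{n,k}\), by \eqref{eq:a1} if \(n=k\), and by (A) if \(n<k\). Apply
\eqref{eq:point} to \(\fB_{n+1}[E_{n,k}]\). It gives
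\(x_{n,k}\in E_{n,k}\), lying below \(x_{n+1,k}\) if \(n<k\), such that
\[
 \lev{\fB_{n+1}[x_{n,k}]}>r_{n,k}.
\]
In particular \(x_{n,k}\in\cell{p_{n,k}}\). Let \(\fB_n\) be an extremal
extension of \(\fB_{n+1}[x_{n,k}]\) of the same level.

Next, in the order \(n=1,\ldots,k+1\), let \(p_{n,k+1}\) be a sufficiently
small cell of \(\fB_n\). For \(n\leq k\), all small cells satisfy
\eqref{eq:a3}, and they satisfy \eqref{eq:a4} by Lemma~\ref{lem:small}(b).
For \(n=k+1\), they satisfy \eqref{eq:a1}. For \(n>1\), the filter
\(\fB_n\subseteq\fB_{n-1}\) reaches the cell \(p_{n-1,k+1}\) of
\(\fB_{n-1}\), so by (B) all its small cells force \(p_{n-1,k+1}\). The
recursion is complete.

Put \(X_n=\{x_{n,k}:k\geq n\}\) and \(r_n=\sup_kr_{n,k}>c-1/n\). By
\eqref{eq:a3}, the points \(x_{n,k}\) decrease with \(k\), and hence they
all lie in \([f\geq r_n]\). Moreover,
\[
 X_n^\ell=\bigcap_{k\geq n}E_{n,k}\subseteq B,\qquad
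 \lev{X_n^\ell}\geq r_n>0,
\]
where the first inequality on the right is (G3). It remains to find an
increasing sequence of points \(a_n\) in the sets
\[
 I_n=X_n^\ell\cap[f\geq r_n]\subseteq\bigcap_{k\geq n}\cell{p_{n,k}}.
\]

If \(P\) has bounded sequential infima, let \(a_n=\bigwedge X_n\). Then
\(f(a_n)=\lev{X_n^\ell}\geq r_n\), and \eqref{eq:a2} gives
\(a_n\leq a_{n+1}\).

Suppose instead that \(f\) is a gauge. We use the following claim: if every
finite subset of a set \(S\) has a lower bound in \(\cell{p_{n,k}}\) for all
large \(k\), then \(S\) has a lower bound in \(I_n\). Indeed, by
\eqref{eq:a3}, every finite subset of \(S\cup X_n\) then has a lower bound
in \([f>r_{n,k}]\) for all large \(k\), and (G3) and (G4) apply. Taking
\(S=\varnothing\) shows that \(I_n\) is nonempty. Taking two points of
\(I_n\) and using \eqref{eq:a4} shows that \(I_n\) is filtered. Taking
\(S=I_n\) now shows that \(I_n\) has a least element \(a_n\). Finally,
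\eqref{eq:a2} gives
\(a_{n+1}\in\cell{p_{n+1,k}}\subseteq\up\cell{p_{n,k}}\) for all \(k>n\).
The claim for \(S=\{a_{n+1}\}\) yields a point of \(I_n\) below
\(a_{n+1}\), so \(a_n\leq a_{n+1}\).
\end{proof}

\begin{corollary}\label{cor:pregauge}
If \(P\) has bounded sequential infima, every pregauge on \(P\) is a gauge.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:triangle} to \(B=S^\ell\). The supremum of the
resulting sequence lies in \(S^\ell\), and \(f\) takes the value
\(\lev{S^\ell}\) there.
\end{proof}

\begin{proposition}\label{prop:limit}
Let \(f\) be a gauge, and let \(\fB\) be an extremal filter of level \(c\).
There are a point \(z\) and sets \(N_1,N_2,\ldots\) meshing \(\fB\) such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\bigcap_j\up N_j\subseteq\up z\);
\item every \(B\in\fB\) contains an increasing sequence \((y_n)\) with
\(\bigvee_ny_n=z\) and \(\sup_nf(y_n)\geq c\).
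\end{enumerate}
\end{proposition}
\begin{proof}
Let \(S=\{x:\dn x\in\fB\}\). Lemma~\ref{lem:intersections}(a) and
extremality give \(S^\ell\in\fB\). Intersect \(S^\ell\) with the sets
provided by Lemma~\ref{lem:cauchy} for all rational pairs \(s<r\). We obtain
\(B_0\in\fB\) with
\[
 B_0\subseteq S^\ell,\qquad\lev{\fB[x]}=f(x)\quad(x\in B_0).
\]
The sets \(N_j=B_0\cap[f>c-1/j]\) mesh \(\fB\). Every
\(x\in\bigcap_j\up N_j\) satisfies \(\lev{\fB[x]}=c\), so extremality gives
\(\bigcap_j\up N_j\subseteq S\).

Let \(B\in\fB\). By Proposition~\ref{prop:triangle}, there is an increasing
sequence \((y_n)\) in \(B\cap B_0\) with \(\sup_nf(y_n)\geq c\). Its
supremum \(z\) lies both in \(\bigcap_j\up N_j\subseteq S\) and in
\(S^\ell\). Thus \(z\) is the least element of \(S\). In particular, it does
not depend on \(B\), and (a) holds.
\end{proof}

\begin{corollary}\label{cor:compact}
If \(f\) is a gauge and \(r>0\), then \([f\geq r]\) is Scott compact.
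\end{corollary}
\begin{proof}
A filtered family of Scott-closed sets meeting \([f\geq r]\) generates a
filter of level at least \(r\). Extend it to an extremal filter of the same
level. The point \(z\) of Proposition~\ref{prop:limit} lies in
\([f\geq r]\) and in every member of the family.
\end{proof}

\section{The characterization of dcpos}\label{sec:main}

A subfamily \(\KK'\subseteq\KK\) is \emph{round} if it is filtered under
inclusion and every \(K\in\KK'\) satisfies \(M\prec K\) for some
\(M\in\KK'\). The next result is our substitute for Rudin's lemma.

\begin{theorem}\label{thm:rudin}
Let \((\KK,\prec)\) be gauged, let \(\KK'\subseteq\KK\) be round, and let
\(B\) be a lower set meeting every member of \(\KK'\). There is a directed
set \(G\) that meets every member of \(\KK'\) and consists of suprema of
increasing sequences in \(B\).
\end{theorem}
\begin{proof}
By Zorn's lemma, choose \(\fF\) maximal among the filters that contain \(B\)
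and are meshed by every member of \(\KK'\). Let \(G\) consist of the points
\(z\) with two properties: \(z\) is the supremum of an increasing sequence
in \(B\), and \(\bigcap_j\up N_j\subseteq\up z\) for some sequence of sets
\(N_j\) meshing \(\fF\). We claim that
\begin{equation}\label{eq:G}
 A_0,A_1,\ldots\text{ mesh }\fF
 \quad\Longrightarrow\quad G\cap\bigcap_j\up A_j\ne\varnothing.
\end{equation}

The lower set \(P\setminus\up A_j\) does not belong to \(\fF\). Maximality
therefore gives \(B_j\in\fF\) and \(K_j\in\KK'\) with
\(B_j\cap K_j\subseteq\up A_j\). Choose \(M_0\succ M_1\succ\cdots\) in
\(\KK'\) with \(M_j\subseteq K_j\), and let \(f\) be a gauge satisfying
\eqref{eq:adapted}. Since every \(M_j\) meshes \(\fF\), this filter has
level \(1\) with respect to \(f\). Let \(\fB\) be an extremal extension of
level \(1\), and take \(z\) and \((N_j)\) from Proposition~\ref{prop:limit}.
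The sets \(N_j\) mesh \(\fF\). The set \(B\cap\bigcap_jB_j\) belongs to
\(\fB\), so it contains an increasing sequence \((y_n)\) with supremum \(z\)
and \(f(y_n)\to1\). Hence \(z\in G\). For each \(j\) and all large \(n\),
\eqref{eq:adapted} gives \(y_n\in B_j\cap M_j\subseteq\up A_j\). This proves
\eqref{eq:G}.

Taking all \(A_j\) equal to a given \(K\in\KK'\) shows that \(G\) meets
\(K\). Given \(z,z'\in G\), let \((A_j)\) list the sets of two sequences
witnessing their membership. Then \eqref{eq:G} gives a point of \(G\) above
both.
\end{proof}

\begin{proposition}\label{prop:sufficiency}
Let \((\KK,\prec)\) be gauged and satisfy \textup{(R5)}. Then \(\Sigma P\)
is locally compact and sober, and \(\KK_x\) is a neighbourhood base at
\(x\) for every \(x\in P\). Moreover, whenever \(x\in U\in\sigma(P)\), there
is a gauge \(f\) with \(f(x)=1\) and \([f>0]\subseteq U\).
\end{proposition}
\begin{proof}
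Let \(x\in K\prec M\). By (R1), there is a sequence
\(M=M_0\succ M_1\succ\cdots\) with \(K\prec M_j\) for all \(j\). A gauge
\(f\) satisfying \eqref{eq:adapted} has \(f(x)=1\) and
\([f>0]\subseteq M\). By Corollary~\ref{cor:compact}, \([f\geq1/2]\) is a
compact neighbourhood of \(x\) contained in \(M\).

The family \(\KK_x\) is round, by (R1) and (R5). Suppose that a Scott-open
set \(U\ni x\) contains no member of \(\KK_x\). Apply
Theorem~\ref{thm:rudin} to \(B=P\setminus U\). Since \(B\) is Scott closed,
it contains \(G\) and then \(\bigvee G\). But
\(\bigvee G\in\bigcap\KK_x=\up x\subseteq U\), a contradiction. This proves
every assertion except sobriety.

Let \(C\) be an irreducible Scott-closed set, and put
\(\KK'=\bigcup_{x\in C}\KK_x\). For \(M,M'\in\KK'\), irreducibility gives a
point \(y\in C\cap\intr M\cap\intr M'\), and some member of \(\KK_y\) is
contained in \(M\cap M'\). So \(\KK'\) is round. Theorem~\ref{thm:rudin},
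applied to \(B=C\), gives a directed set whose supremum lies in \(C\) and in
\(\bigcap\KK'=\bigcap_{x\in C}\up x\). Therefore \(C\) has a greatest
element.
\end{proof}

\begin{lemma}\label{lem:necessity}
Let \(X\) be a locally compact sober space such that
\(\eta_X:X\to\Sigma\Gamma(X)\) is continuous. Its compact saturated sets,
with \(K\prec M\) meaning \(K\subseteq\intr M\), form a Ramsey basis of the
specialization order.
\end{lemma}
\begin{proof}
Local compactness gives (R1). It also gives (R5), since \(\KK_x\) consists
of the compact saturated neighbourhoods of \(x\). Condition (R2) holds
because open sets are Scott open. If \(K\prec K'\prec M\), then
\(K\subseteq\intr K'\ll\intr M\), so Lemma~\ref{lem:chain} gives (R3). In
(R4), each closed set \(F^\ell\) meets every \(K_n\), and hence meets the
compact set \(\bigcap_nK_n\). The sets \(F^\ell\) form a filtered family, so
their intersection \(S^\ell\) meets \(\bigcap_nK_n\) too.
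\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:necessity} gives (i)\(\Rightarrow\)(ii).
Lemma~\ref{lem:urysohn} and Proposition~\ref{prop:sufficiency} give
(ii)\(\Rightarrow\)(i), and (i) always implies (iii).

Suppose that \(\Sigma P\) is core-compact and that \(P\) has bounded
sequential infima. The pair \((\sigma(P),\ll)\) satisfies (R1) and (R5) by
continuity of \(\sigma(P)\), it satisfies (R2) by the definition of the
Scott topology, and it satisfies (R3) by Lemma~\ref{lem:chain}. It is gauged
by Lemma~\ref{lem:urysohn}(b) and Corollary~\ref{cor:pregauge}.
Proposition~\ref{prop:sufficiency} now gives (i).
\end{proof}

We record two consequences. For compact semilattices, results like the
first go back to Lawson \cite{Law73}.

\begin{corollary}\label{cor:closure}
Let \(\Sigma P\) be locally compact and sober, and let \(B\) be a lower set.
Every point in the Scott closure of \(B\) lies below the supremum of a
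directed set of suprema of increasing sequences in \(B\).
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:rudin} to the compact saturated neighbourhoods of the
point.
\end{proof}

\begin{corollary}\label{cor:spectrum}
A locally compact sober space \(X\) carries the Scott topology of its
specialization order if and only if \(\eta_X:X\to\Sigma\Gamma(X)\) is
continuous. In particular, if \(L\) is a distributive continuous lattice
with \(\sigma(L^{\op})=\upsilon(L^{\op})\), then \(\Spec(L)\) is a Scott
space.
\end{corollary}
\begin{proof}
Necessity was noted before Lemma~\ref{lem:chain}. If \(\eta_X\) is
continuous, Lemma~\ref{lem:necessity} and Proposition~\ref{prop:sufficiency}
show that the compact saturated neighbourhoods of a point in \(X\) form a
base at that point for the Scott topology. The two topologies therefore
agree. The space \(X=\Spec(L)\) is locally compact and sober with
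\(\Gamma(X)\cong L^{\op}\) \cite{HL78}, and \(\eta_X\) is always continuous
for the upper topology of \(\Gamma(X)\).
\end{proof}

The second assertion is the new implication in \cite[Theorem~1.1]{Chen26}.
The first is proved there for countably based spaces
\cite[Theorem~A.6]{Chen26}.

\section{Complete lattices}\label{sec:lattices}

\subsection{Almost characters}

\begin{lemma}\label{lem:characters}
The gauges on a complete lattice are exactly its almost characters. If
\(f,g\) are almost characters and \(\varphi:[0,1]\to[0,1]\) is continuous
and monotone, then \(\varphi\circ f\) and \(\min\{f,g\}\) are almost
characters.
\end{lemma}
\begin{proof}
For monotone \(f\) we have \(\lev{S^\ell}=f(\bigwedge S)\). Thus (G4) is
automatic, and (G3) says that \(f\) preserves filtered infima. Condition
\eqref{eq:almost} with \(\varepsilon=r-s\) gives (G2). Conversely, assume
(G2). Every infinite set has an infinite subset on which \(f\) takes values
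in one interval \([r,r+\varepsilon/3]\). If \(r\leq\varepsilon/3\), every
pair in this subset satisfies \eqref{eq:almost}. Otherwise, apply (G2) with
\(s=r-\varepsilon/3\).

Both \(\varphi\circ f\) and \(\min\{f,g\}\) preserve directed suprema and
filtered infima. For \(\varphi\circ f\), the condition on pairs follows from
uniform continuity of \(\varphi\). By Ramsey's theorem, every infinite set
has an infinite subset all of whose pairs satisfy \eqref{eq:almost} for
\(f\). One of these pairs satisfies it for \(g\), and then also for
\(\min\{f,g\}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Suppose that \(\Sigma L\) is core-compact and \(x\nleq y\). By
Theorem~\ref{thm:main}, \(L\) has a Ramsey basis. By
Proposition~\ref{prop:sufficiency}, some gauge \(f\) has \(f(x)=1\) and
vanishes on \(\dn y\). It is an almost character by
Lemma~\ref{lem:characters}.

Conversely, suppose that the almost characters determine the order. Let
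\(\KK\) consist of the upper sets closed under filtered infima. Write
\(K\prec M\) if some almost character \(f\) satisfies
\[
 K\subseteq[f\geq1],\qquad[f>0]\subseteq M.
\]
In that case \(K\prec[f\geq1/2]\prec M\), as witnessed by
\(\max\{0,2f-1\}\) and \(\min\{1,2f\}\). This is (R1). Scott continuity of
\(f\) gives (R2), and \eqref{eq:almost} with \(\varepsilon=1\) gives (R3).
In (R4), each \(K_n\) contains all finite meets of \(S\), and hence contains
\(\bigwedge S\).

The family \(\KK_x\) contains \(L\), and it is closed under binary
intersections because minima of almost characters are almost characters. If
\(x\nleq y\), choose \(f\) and \(r\) with \(f(y)<r<f(x)\). Composing \(f\)
with a suitable \(\varphi\) shows that \([f\geq r]\in\KK_x\), and this set
omits \(y\). Thus (R5) holds, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Compact semilattices and lattices}

\begin{corollary}\label{cor:semilattice}
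Let \(L\) be a complete lattice.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(L\) has a compact Hausdorff topology making \(\wedge\) jointly
continuous if and only if \(L\) is meet-continuous and its order is
determined by almost characters.
\item \(L\) has a compact Hausdorff topology making \(\wedge\) and \(\vee\)
jointly continuous if and only if \(L\) and \(L^{\op}\) are meet-continuous
and the order is determined by almost characters \(f\) for which \(1-f\) is
an almost character of \(L^{\op}\).
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that a topology as in (a) is given. The order is closed, so monotone
nets converge to their suprema or infima \cite[Section~VI-1]{GHK03}. Hence
\(L\) is meet-continuous, and every continuous monotone \(f:L\to[0,1]\)
preserves directed suprema and filtered infima. An infinite subset has an
accumulation point, and two of its elements close enough to that point
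satisfy \eqref{eq:almost}. Continuous monotone maps determine the order of a
compact ordered space \cite{Nac65}. This proves necessity in (a). In (b),
the same maps serve for both operations.

Conversely, assume the conditions in (a). By Theorem~\ref{thm:lattice},
\(\Sigma L\) is core-compact, and therefore stably compact
\cite[Corollary~3.3]{JJL16}. Its patch topology is compact Hausdorff and
makes the order closed \cite[Section~VI-6]{GHK03}. Meet-continuity and the
identity \(\Sigma(L\times L)=\Sigma L\times\Sigma L\)
\cite[Theorem~II-4.13]{GHK03} show that the preimage under \(\wedge\) of a
Scott-open set is patch open. The preimage of a compact saturated set \(K\)
is
\[
 \{(a,b):(\exists k\in K)\ k\leq a,\ k\leq b\}.
\]
It is a projection of a patch-compact set, so it is patch closed. Thus
\(\wedge\) is patch continuous.

By Corollary~\ref{cor:compact}, every almost character is patch continuous.
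A separating family of continuous maps generates any compact Hausdorff
topology. Under the conditions in (b), the patch topologies of \(\Sigma L\)
and \(\Sigma(L^{\op})\) are therefore equal, and both operations are
continuous.
\end{proof}

\section{Countably based lattices}\label{sec:countable}

Let \(L\) be a complete lattice. A set \(A\) \emph{avoids} \(y\) if every
sequence in \(A\) has a subsequence whose infimum is not below \(y\). Such a
set does not contain \(y\).

For the next four lemmas, fix a family \(\cA\) as in
Theorem~\ref{thm:countable}(ii). The relations ``\(A\ll x\)'' and ``\(A\)
avoids \(y\)'' are unchanged when \(A\) is replaced by \(\up A\). We may
thus assume that \(\cA\) consists of upper sets, contains \(L\), and is
closed under finite intersections. Then so is
\(\cA_x=\{A\in\cA:A\ll x\}\).

\subsection{Stable subsequences}

For a sequence \((a_n)\) and an infinite set \(H\subseteq\NN\), put
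\[
 \lambda(H)=\bigvee_m\ \bigwedge_{n\in H,\ n\geq m}a_n.
\]
If \(H'\setminus H\) is finite, then \(\lambda(H')\geq\lambda(H)\). We call
\(H\), or the corresponding subsequence, \emph{stable with limit \(y\)} if
\(\lambda(H')=y\) for all infinite \(H'\subseteq H\). In that case
\begin{equation}\label{eq:stable}
 \bigwedge_{n\in H'}a_n\leq y\qquad(H'\subseteq H\text{ infinite}),
\end{equation}
so no set avoiding \(y\) contains \(a_n\) for infinitely many \(n\in H\).

\begin{lemma}\label{lem:stable}
Every infinite subset of \(\NN\) has an infinite subset that is stable for
each of countably many given sequences.
\end{lemma}
\begin{proof}
An infinite set contained in a stable set up to finitely many elements is
stable. By diagonalization, it is enough to treat one sequence. If some
infinite set had no stable subset, we could construct infinite subsets
\(H_\alpha\), \(\alpha<\omega_1\), decreasing modulo finite sets, such that
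\(y_\alpha=\lambda(H_\alpha)\) is strictly increasing. At limit stages we
take a diagonal set. Choose \(A_\alpha\in\cA\) with
\(A_\alpha\ll y_{\alpha+1}\) and \(y_\alpha\notin A_\alpha\). For
\(\alpha<\beta\) we have \(y_\beta\in A_\alpha\setminus A_\beta\), contrary
to the countability of \(\cA\).
\end{proof}

\begin{lemma}\label{lem:base}
The space \(\Sigma L\) is countably based, and \(\cA_x\) is a neighbourhood
base at \(x\). If \(a_n\to x\) in \(\Sigma L\), then every stable
subsequence has limit above \(x\).
\end{lemma}
\begin{proof}
For a lower set \(B\), let \(B^+\) consist of the points below the supremum
of a directed subset of \(B\). Say that a nonempty subfamily
\(\cA'\subseteq\cA\) \emph{detects} \(x\) if it is closed under finite
intersections and every \(y\ngeq x\) is avoided by one of its members. Thus
\(\cA_x\) detects \(x\).

Suppose that \(\cA'\) detects \(x\). If a sequence lies eventually in each
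member of \(\cA'\), then by \eqref{eq:stable} all its stable subsequences
have limit above \(x\). If a lower set \(B\) meets every member of \(\cA'\),
such a sequence can be chosen in \(B\), because \(\cA'\) is countable.
Lemma~\ref{lem:stable} then gives \(x\in B^+\).

Let \(D\subseteq B^+\) be directed. The family \(\bigcup_{d\in D}\cA_d\)
detects \(\bigvee D\), and each of its members meets \(B\). Hence
\(\bigvee D\in B^+\), so \(B^+\) is Scott closed. For \(A\in\cA\), the set
\[
 \{x:A\ll x\}=L\setminus(L\setminus A)^+\subseteq A
\]
is therefore Scott open. If \(x\in U\in\sigma(L)\), then
\(x\notin(L\setminus U)^+\), so some member of \(\cA_x\) is contained in
\(U\). Thus the displayed sets form a base, and \(\cA_x\) is a neighbourhood
base at \(x\). The last assertion follows from the preceding paragraph.
\end{proof}

\subsection{Relative compactness}

Fix \(x\in L\) and a decreasing base \((V_n)_{n\geq1}\) of Scott-open
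neighbourhoods of \(x\).

\begin{lemma}\label{lem:uniform}
For every Scott-open \(V\ni x\) there is an \(n\) such that, for all
\(e_1,\ldots,e_n\in V_n\), we have \(e_s\wedge e_{s'}\in V\) for some
\(s\ne s'\). Every larger \(n\) has the same property.
\end{lemma}
\begin{proof}
Otherwise, for each \(t\) there are \(e_{1,t},\ldots,e_{t,t}\in V_t\) whose
pairwise meets lie outside \(V\). For each \(s\), the sequence
\((e_{s,t})_{t\geq s}\) converges to \(x\). Choose an infinite set \(H\) that
is stable for all these sequences. By Lemma~\ref{lem:base}, their limits
along \(H\) lie above \(x\). Since \(V_s\) is Scott open, there is a
\(t_s\geq s\) with
\[
 m_s=\bigwedge\{e_{s,t}:t\in H,\ t\geq t_s\}\in V_s.
\]
Then \(m_s\to x\). A stable subsequence of \((m_s)\) has limit above \(x\),
so one of its tails has its infimum in \(V\). In particular,
\(m_s\wedge m_{s'}\in V\) for some \(s\ne s'\). But
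\(m_s\wedge m_{s'}\leq e_{s,t}\wedge e_{s',t}\notin V\) for all large
\(t\in H\), a contradiction.
\end{proof}

A nonempty family \(T\) of finite subsets of \(\NN\), closed under subsets,
is \emph{well-founded} if no infinite set has all its finite subsets in
\(T\). In that case we define ordinals by
\[
 \rho_T(F)=\sup\{\rho_T(G)+1:F\subsetneq G\in T\},\qquad
 \rho(T)=\rho_T(\varnothing).
\]
Well-founded induction shows that \(\rho\) is monotone in \(T\) and that
\(\rho(T\cup T')=\max\{\rho(T),\rho(T')\}\). For nonempty \(F\in T\), the
family \(T/F=\{G:G\cap F=\varnothing,\ G\cup F\in T\}\) has rank
\(\rho_T(F)<\rho(T)\).

\begin{lemma}\label{lem:regular}
For every Scott-open \(U\ni x\) there is an \(n\) such that every sequence
in \(V_n\) has a subsequence with infimum in \(U\).
\end{lemma}
\begin{proof}
Suppose that, for each \(n\), there is a sequence \((a_{n,k})_k\) in \(V_n\)
with no such subsequence. Passing to a subsequence in \(k\), we may assume
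that each of these sequences is stable, with limit \(z_n\). Passing to a
subsequence in \(n\) and relabelling, we may also assume that \((z_n)\) is
stable, with limit \(z\). Since \(L\setminus U\) is Scott closed, it
contains every \(z_n\), and then \(z\). Hence \(x\nleq z\). Choose
\(A\in\cA_x\) avoiding \(z\), and choose \(j_0\) with
\(V_{j_0}\subseteq A\).

For finite \(F\), put \(a_{F,k}=\bigwedge_{n\in F}a_{n,k}\). Fix a
nonprincipal ultrafilter on \(\NN\); ``almost all'' refers to it. Let
\[
 T_j=\bigl\{F\subseteq\{j,j+1,\ldots\}\text{ finite}:
 a_{F,k}\in V_j\text{ for almost all }k\bigr\}.
\]
These families are closed under subsets and decrease with \(j\). Each
\(T_j\) contains \(\{n\}\) for all \(n\geq j\).

We show that \(T_{j_0}\) is not well-founded. Otherwise the ranks
\(\rho(T_j)\), \(j\geq j_0\), are nonincreasing, so there is a \(j\geq j_0\)
with \(\rho(T_i)=\rho(T_j)\) for all \(i\geq j\). Let \(n\geq j\) be given by
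Lemma~\ref{lem:uniform} for \(V=V_j\). We choose nonempty sets
\(F_1,\ldots,F_n\in T_n\) such that
\begin{equation}\label{eq:conflict}
 F_l\cup F_m\notin T_j\qquad(l<m).
\end{equation}
Let \(F_1=\{n\}\). Given \(F_1,\ldots,F_{m-1}\), take \(i\) larger than all
their elements. The family \(\bigcup_{l<m}T_j/F_l\) has rank less than
\(\rho(T_j)=\rho(T_i)\), so it omits some \(F_m\in T_i\). This set is
nonempty and disjoint from every earlier \(F_l\), and \eqref{eq:conflict}
follows. For almost all \(k\), the elements \(a_{F_1,k},\ldots,a_{F_n,k}\)
lie in \(V_n\), while their pairwise meets lie outside \(V_j\). This
contradicts the choice of \(n\).

Thus some infinite set \(N=\{n_1<n_2<\cdots\}\) has all its finite subsets
in \(T_{j_0}\). Choose \(k_1<k_2<\cdots\) with
\[
 w_i=a_{\{n_1,\ldots,n_i\},k_i}\in V_{j_0}\subseteq A.
\]
Since \(A\) avoids \(z\), some subsequence of \((w_i)\) has an infimum
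\(w\nleq z\). For each \(n\in N\), we have \(w\leq a_{n,k}\) for infinitely
many \(k\), so \(w\leq z_n\) by \eqref{eq:stable}. A second use of
\eqref{eq:stable} gives \(w\leq\bigwedge_{n\in N}z_n\leq z\), a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Assume (ii). By Lemma~\ref{lem:base}, \(\Sigma L\) is countably based. Given
\(x\in U\in\sigma(L)\), take \(n\) from Lemma~\ref{lem:regular}. To prove
\(V_n\ll U\), it suffices to consider an increasing sequence \((U_k)\) of
open sets covering \(U\). Suppose that \(a_k\in V_n\setminus U_k\) for all
\(k\). Some subsequence has its infimum in \(U\), and hence in one \(U_m\).
Then \(a_k\in U_m\) for infinitely many \(k\), which is impossible. So
\(\Sigma L\) is core-compact.

Assume (i), and let \(\cA\) be a countable base of \(\sigma(L)\). Given
\(x\nleq y\), the proof of Theorem~\ref{thm:lattice} provides a gauge \(f\)
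with \(f(x)=1\) and \(f(y)=0\). Choose \(A\in\cA\) with
\(x\in A\subseteq[f>1/2]\); then \(A\ll x\). For a sequence \((a_n)\) in
\(A\), the sets \(B_m=\bigcup_{n\geq m}\dn a_n\) generate a filter of level
at least \(1/2\). By Lemma~\ref{lem:intersections}(b), some
\(w\in\bigcap_mB_m\) has \(f(w)>0\). This point lies below infinitely many
\(a_n\) and is not below \(y\). Hence \(A\) avoids \(y\).
\end{proof}

\appendix
\section{Two examples}

The first example is a variant of Lawson's construction \cite{Law70}. It
shows how the criterion is checked in a lattice that is not quasicontinuous.

\begin{example}
Let \(F_1,F_2,\ldots\) be disjoint sets with \(|F_n|=2^n\), and let \(X\) be
their union. For \(A\subseteq X\), put
\[
 \nu(A)=\sup_n\frac{\log_2(1+|A\cap F_n|)}{n},\qquad
 L=\{(t,A):A\subseteq X,\ \nu(A)\leq t\leq2\}.
\]
Order \(L\) by reversing the usual order in both coordinates. It is a
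complete lattice in which directed suprema and filtered infima are computed
coordinatewise, and
\[
 (t,A)\wedge(t',A')=(\max\{t,t',\nu(A\cup A')\},\,A\cup A').
\]
For \(u\in X\), the indicator of the condition \(u\notin A\) is an almost
character. So is \((t,A)\mapsto1-t/2\). Indeed, every infinite subset of
\(L\) contains two elements whose second coordinates agree on
\(F_1\cup\cdots\cup F_N\), and for these
\(\nu(A\cup A')\leq\max\{t,t'\}+1/N\). These maps determine the order, so
\(\Sigma L\) is core-compact by Theorem~\ref{thm:lattice}.

Let \(E\) be a finite subset of the Scott-open set \(\{(t,A):t<1\}\). For all
large \(n\), there is a point \(u_n\in F_n\) outside the second coordinates
of all members of \(E\). For large \(N\), the elements
\((1/N,\{u_n:n\geq N\})\) increase to the top of \(L\) and never enter
\(\up E\). Hence \(L\) is not quasicontinuous.
\end{example}

The second example shows that condition (ii) of Theorem~\ref{thm:countable}
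no longer implies core-compactness if \(\cA\) may be uncountable.

\begin{example}
Start with the proper filters of subsets of \(\NN\), ordered by inclusion.
Above the principal ultrafilter at \(j\), add a chain \(D_j\) of type
\(\omega\), and then add a top element \(1\). The result is a complete
lattice \(L\). A directed subset without a greatest element either consists
of filters or is eventually an unbounded part of one \(D_j\). The set
\(U=\{1\}\cup\bigcup_jD_j\) is Scott open. Every open neighbourhood of \(1\)
meets all the chains, and points of different chains have no common lower
bound in \(U\). By Lemma~\ref{lem:chain}, \(\Sigma L\) is not core-compact.

Now let \(x\nleq y\), and choose \(d_j\in D_j\) with \(d_j\nleq y\). For an
infinite set \(H\), the infimum of \(\{d_j:j\in H\}\) is the filter
generated by \(H\). Two such filters, for disjoint sets \(H\), cannot both
lie below \(y\). So \(T=\{d_j:j\in\NN\}\) avoids \(y\), and \(T\ll1\). If
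\(x\ne1\), choose \(u\leq x\) with \(u\nleq y\), where \(u\) is a principal
filter or \(u=x\in\bigcup_jD_j\). Then \(T\cup\{u\}\ll x\), and
\(T\cup\{u\}\) avoids \(y\).
\end{example}

\end{document}
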